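\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tabularx,array,enumitem}
\usepackage[top=1in,bottom=1in,left=0.95in,right=0.95in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\imb}{imb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Base}{\ensuremath{\mathsf{B}_{\F}}}
\newcommand{\Vp}{\ensuremath{\mathsf{V}^0(p)}}
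\newcommand{\VTC}{\ensuremath{\mathsf{VTC}^0}}
\newcommand{\VNC}{\ensuremath{\mathsf{VNC}^2}}
\newcommand{\ACp}{\ensuremath{\mathsf{AC}^0[p]}}
\newcommand{\TC}{\ensuremath{\mathsf{TC}^0}}
\newcommand{\NC}{\ensuremath{\mathsf{NC}^2}}
\newcommand{\IPS}{\ensuremath{\mathsf{IPS}}}
\newcommand{\WRank}{\ensuremath{\mathsf{WRank}}}
\newcommand{\Full}{\mathsf{Full}}
\newcommand{\Local}{\mathsf{Local}}

\title{\textbf{Constant-Depth Proofs of Constant-Depth\\ Algebraic Circuit Lower Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garl\'{\i}k, Gryaznov, Lu, Santhanam and Tzameret showed that the theory \VNC\ proves that the Permanent has no constant-depth algebraic circuits of any fixed polynomial size. This gives polynomial-size \NC-Frege proofs and quasipolynomial-size Frege proofs, and they expected the proof system to be nearly optimal. We prove the same statement by constant-depth reasoning, and we determine the exact strength of a version of it that has polynomial length.

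\begin{description}[leftmargin=10pt]
\item[Constant-depth reasoning]
Over a finite field of characteristic $p$ the lower bound is provable in \Vp, and over the rationals it is provable in \VTC. It therefore has polynomial-size \ACp-Frege and \TC-Frege proofs, respectively.

\item[Superpolynomial size and growing depth]
Over finite fields, Frege has polynomial-size proofs of the lower bound $m^{(\log m)^{\exp(-O(\Delta))}}$ for depth-$\Delta$ circuits computing the $m\times m$ Permanent. The depth $\Delta$ may grow with $m$.

\item[The weak rank principle]
The statements above list exponentially many coefficients. If only Taylor coefficients of low order are listed, the lower bound becomes equivalent, over \Vp\ or \VTC, to the weak rank principle. A single cubic lower bound for depth four already implies this principle.
\end{description}
\end{abstract}

\section{Introduction}

Once a circuit lower bound has been proved, one can ask how strong a theory or a proof system has to be in order to prove it. For Boolean circuits this question goes back to Razborov~\cite{Raz95}. Garl\'{\i}k, Gryaznov, Lu, Santhanam and Tzameret~\cite{GGLST26} recently took it up for algebraic circuits. They studied the superpolynomial lower bound for constant depth due to Limaye, Srinivasan and Tavenas~\cite{LST25}, in the field-independent form due to Forbes~\cite{For24}.

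The main theorem of~\cite{GGLST26} says that, for every fixed polynomial size bound and every constant depth, \VNC\ proves that the Permanent has no circuits of that size and depth. The choice of \VNC\ is natural, since the argument compares ranks of matrices and basic linear algebra has been developed in that theory~\cite{TC21,KK23}. The authors expected that the corresponding proof system, \NC-Frege, could not be weakened much. They also gave conditional evidence that constant-depth algebraic reasoning is too weak. This leads to the following question.

\begin{center}
\fbox{\parbox{0.93\linewidth}{\itshape
How much linear algebra is needed to prove lower bounds for constant-depth algebraic circuits?}}
\end{center}

For the statement in~\cite{GGLST26}, we show that the ability to add up a list of field elements is enough. For a much shorter statement of the lower bound, we show that what is needed in addition is exactly the weak rank principle.

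\subsection{Two ways to state the lower bound}

Let $\perm_m$ be the Permanent of an $m\times m$ matrix of variables. We consider circuits of size $m^t$ and depth $\Delta$. Logarithms are in base two. Put
\begin{equation}\label{eq:d}
d(t,\Delta)=(1000\,t\Delta)^{2\cdot4^{\Delta}},
\end{equation}
and call a triple $(t,\Delta,m)$ of positive integers \emph{admissible} if $d(t,\Delta)\le\log m$. For constant $\Delta$ this allows $t=(\log m)^{\exp(-O(\Delta))}$, which is the form of the bound in~\cite{LST25,For24}. It allows $t\to\infty$ as long as $\Delta\le\frac13\log\log\log m$.

The statement $\Full(t,\Delta,m)$ says that the coefficient vector of such a circuit, computed gate by gate, is never the coefficient vector of $\perm_m$. This is the statement of~\cite{GGLST26}, where $t$ and $\Delta$ are constants. Its length is exponential in $m$.

The statement $\Local(t,\Delta,m)$ says that the circuit already differs from $\perm_m$ in a Taylor coefficient of order at most $d(t,\Delta)$ at the identity matrix. This is a stronger lower bound. For constant $t$ and $\Delta$ its length is polynomial in $m$. Both statements are defined in Section~\ref{sec:prelim}.

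\subsection{Our results}

As in~\cite{GGLST26}, the coefficient field $\F$ is a fixed finite field or $\Q$. We write \Base\ for the theory \Vp\ if $\F$ is finite of characteristic $p$, and for \VTC\ if $\F=\Q$. These are the usual theories in which sums of elements of $\F$ can be defined, and such sums occur already in the definition of a coefficient vector. Table~\ref{tab:results} summarises the results.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}p{0.25\linewidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\hline
\textbf{Statement} & \textbf{Garl\'{\i}k et al.} & \textbf{This paper}\\
\hline
$\Full$, constant $t,\Delta$ & \VNC; polynomial-size \NC-Frege & \Vp; polynomial-size \ACp-Frege\\
$\Full$, all admissible triples & Not stated & Polynomial-size Frege\\
$\Local$ & Not stated & Equivalent over \Vp\ to the weak rank principle\\
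\hline
\end{tabularx}
\caption{Reasoning used for the lower bound over a finite field of characteristic $p$.}\label{tab:results}
\end{table}

\subsubsection{Constant-depth reasoning suffices}

\begin{theorem}[Informal; Theorems~\ref{thm:main} and~\ref{thm:frege}]\label{thm:intro-main}
For all constants $t$ and $\Delta$, the theory \Base\ proves $\Full(t,\Delta,m)$ for all sufficiently large $m$. The corresponding tautologies have polynomial-size \ACp-Frege proofs if $\F$ is finite of characteristic $p$, and polynomial-size \TC-Frege proofs if $\F=\Q$.

If $\F$ is finite, the tautologies for all admissible triples have polynomial-size Frege proofs.
\end{theorem}

The theory \Vp\ is unconditionally weaker than \VNC. Its provably total functions are in \ACp, so they do not include majority~\cite{Smo87}. Since the constant-depth Ideal Proof System (\IPS) in characteristic $p$ simulates \ACp-Frege~\cite{GP18}, the tautologies with constant $t$ and $\Delta$ also have polynomial-size constant-depth \IPS\ proofs.

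\paragraph*{Proof overview for Theorem~\ref{thm:intro-main}}
We follow the strategy of~\cite{LST25}. Three parts of it have to be redone, because \Base\ has no rank function and cannot evaluate long products in general.

\subparagraph*{Product gates.}
We describe a product of unbounded fan-in by cumulants. These are logarithms that are defined in every characteristic. They replace a long product by a long sum followed by a short product, and \Base\ can evaluate both.

\subparagraph*{Explicit factorisations.}
We replace each upper bound on rank by a factorisation of the matrix. From a small circuit for the Permanent we construct in \Base\ an equation $UV=I_R$ in which $U$ has at most $R/m$ columns. For constant $t$ and $\Delta$ we have $R=m^{O(1)}$.

\subparagraph*{Rank in small dimension.}
It remains to refute $UV=I_R$. We do this using only iterated matrix products. In the statement $\Full$, the dimension $R$ is polylogarithmic in the length of the coefficient vector, and matrices this small can be multiplied by a constant number of explicit sums over paths. This is the only step that uses the exponential length of the statement.

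\subsubsection{Equivalence with the weak rank principle}

The weak rank principle was studied by Garl\'{\i}k, Gryaznov, Ren and Tzameret~\cite{GGRT26}. We use the version \WRank\ which says that, for $n\ge2$, the identity matrix of order $n^2$ is not the product of an $n^2\times n$ matrix and an $n\times n^2$ matrix.

\begin{theorem}[Theorem~\ref{thm:equiv}]\label{thm:intro-equiv}
Over \Base\ the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item \WRank;
\item $\Local(t,\Delta,m)$ holds for all admissible triples;
\item $\Local(3,4,m)$ holds for all $m\ge2^{d(3,4)}$.
\end{enumerate}
\end{theorem}

Thus, over \Base, a cubic lower bound for depth four implies the superpolynomial lower bounds for all constant depths. There is also a propositional version (Corollary~\ref{cor:local}). Over a finite field, and for constants $t\ge3$ and $\Delta\ge4$, the tautologies $\Local(t,\Delta,m)$ have polynomial-size Frege proofs if and only if \WRank\ does.

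\subsection{Relation to other work}

The word polynomial, the use of $\sqrt2$, and the distinction between large and small factors in Section~\ref{sec:main} come from~\cite{LST25}. The integer form of the Diophantine estimate follows~\cite{GGLST26}. The relation between moments and cumulants is classical~\cite{Spe83}; it takes the place of the Binet--Minc identity in~\cite{For24}.

In~\cite{GGRT26} the weak rank principle is shown to be necessary for certain lower bounds, and sufficient for the Razborov--Smolensky bounds for odd primes. Our implication from (iii) to (i) adapts the reductions from the iterated rank principle in~\cite{GGRT26,GGLST26}. Theorem~\ref{thm:intro-equiv} obtains necessity and sufficiency for the same statement. Chen, Li and Oliveira~\cite{CLO24} proved equivalences of this kind between lower bounds in the Boolean setting and weak pigeonhole principles.

Trading depth for exponential size goes back to Nepomnja\v{s}\v{c}i\u{\i}~\cite{Nep70}. Filmus, Pitassi and Santhanam~\cite{FPS15} and M\"uller~\cite{Mul13} used this idea to turn polynomial-size Frege proofs into constant-depth proofs of subexponential size. Their simulation does not apply to the Frege proofs of matrix identities by Hrube\v{s} and Tzameret~\cite{HT15}, which have quasipolynomial size. We therefore include a direct proof of the fact about rank that we need. It uses Berkowitz's recursion~\cite{Ber84}, analysed in weak theories by Soltys and Cook~\cite{SC04}, and the classical reduction to matrices with a cyclic vector.

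\subsection{Discussion and conclusions}

Theorem~\ref{thm:intro-main} shows that the main statement of~\cite{GGLST26} does not require \NC\ reasoning. Theorem~\ref{thm:intro-equiv} shows that the link with linear algebra proposed there becomes exact once the exponentially long coefficient vector is removed.

We leave two questions unanswered. First, the depth of our \ACp-Frege proofs depends on $t$ and $\Delta$, and we do not obtain constant-depth proofs for a superpolynomial size bound. For this reason there is no conflict with the conditional \IPS\ lower bound of~\cite{GGLST26}, whose hypothesis concerns a fixed proof depth. Nor is there a conflict with the constant-depth analogue of the Kraj\'{\i}\v{c}ek--Razborov conjecture in~\cite{LuST25}. Second, we do not decide whether \Base\ proves $\Local$. By Theorem~\ref{thm:intro-equiv} this is the same as asking whether it proves \WRank, and~\cite{GGRT26} suggests that the weak rank principle is hard even for Frege.

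\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$.

\subsection{Bounded arithmetic}

The two-sorted theories \Vp\ and \VTC\ extend $\mathsf V^0$ by an axiom saying that the ones in every prefix of a string can be counted, modulo $p$ and exactly, respectively. We use the following standard facts~\cite{CN10,Kra95}.

The theory \Base\ has a conservative extension with symbols for the uniform \ACp\ functions (the \TC\ functions if $\F=\Q$). The extension proves comprehension and induction for formulas built from these symbols with bounded number quantifiers only. We work in this extension and call such functions and formulas \emph{definable}. A definable function can be applied to all members of an array at once.

If \Base\ proves the universal closure of a definable formula, then its propositional translations have constant-depth proofs in \ACp-Frege (\TC-Frege if $\F=\Q$). The size of these proofs is polynomial in the values of the number variables and the lengths of the string variables.

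A number is \emph{standard} if it is fixed outside the theory. Exponentiation is not total in \Base, but its graph is definable, so the phrase ``$b^k$ exists'' makes sense. We use three kinds of routine reasoning.

\paragraph{Sums.}
The sum of a definable family of field elements is definable and satisfies the usual recursion. For finite $\F$ this is counting modulo $p$ in each coordinate. For $\Q$ we use unreduced fractions of binary integers, whose iterated sums and products are available in \VTC\ by work of Je\v{r}\'abek~\cite{Jer15,Jer22}. Linearity and exchange of two summations follow by induction. Reindexing along a definable bijection follows by exchanging summations.

\paragraph{Short lists.}
If $b\ge2$ and $b^k$ exists, then lists of at most $k$ numbers below $b$ are coded by numbers below $b^{O(k)}$. We may quantify and sum over such lists. In particular, a $k$-step recursion on numbers below $b$ with a definable step is definable, by quantifying over its history.

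\paragraph{Short products.}
If $2^k$ exists, then products of $k$ field elements are definable. For finite $\F$ this is a recursion of the kind just described. If $b^k$ exists, a product of $k$ sums with $b$ terms each can be multiplied out, by induction on the number of factors.

\subsection{Algebraic circuits and their tables}

A \emph{circuit of size $s$ and depth $\Delta$} has at most $s$ gates, one of which is the output. Each gate has a level in $\{0,\dots,\Delta\}$. A gate of level $0$ is a variable or a field element. Every other gate is a sum or a product and has $s$ \emph{slots}. Each slot is empty or holds a gate of smaller level. The encoding by a graph in~\cite{GGLST26} is the case in which slot $j$ is empty or holds gate $j$; for standard $\Delta$ the levels are definable from the graph.

\begin{definition}[Table]\label{def:table}
Suppose that the variables of a circuit have been given values in a commutative $\F$-algebra. A \emph{table} assigns a value to every gate, extending the values of the variables and constants, so that the following holds. Let $g$ be the value of a gate and $f_1,\dots,f_s$ the values in its slots, where an empty slot counts as $0$ in a sum and as $1$ in a product.
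\begin{itemize}[nosep]
\item At a sum gate, $g=\sum_jf_j$.
\item At a product gate, the table also lists $g_0,\dots,g_s$ with $g_0=1$, $g_j=g_{j-1}f_j$ and $g_s=g$.
\end{itemize}
\end{definition}

For circuits in the variables $y=(y_{ab})_{a,b\in[m]}$ we use two kinds of tables.
\begin{itemize}
\item A \emph{full table} is a table in $\F[y]$. Its entries are coefficient vectors indexed by the exponent vectors in $\{0,\dots,D\}^{m^2}$, for some $D\ge1$. The number $(D+1)^{m^2}$ is part of the data.
\item A \emph{table of order $d$} is a table in the quotient of $\F[x]$ by the monomials of degree greater than $d$, in which the matrix $y$ has the value $I+x$. Its entries are coefficient vectors indexed by sorted lists of at most $d$ variables. The number $m^d$ is part of the data.
\end{itemize}
In both cases a coefficient of a product is a definable sum. So being a table is a definable property, and \Base\ proves the ring axioms for the entries.

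\subsection{The lower bound statements and the rank principle}

The coefficient vectors of
\begin{equation}\label{eq:perm}
\perm_m(y)=\sum_{\sigma\in\mathrm{Sym}([m])}\ \prod_{a\in[m]}y_{a\sigma(a)}
\qquad\text{and}\qquad
\perm_m(I+x)=\sum_{S\subseteq[m]}\ \sum_{\sigma\in\mathrm{Sym}(S)}\ \prod_{a\in S}x_{a\sigma(a)}
\end{equation}
are defined directly: a coefficient is $1$ if its monomial has the displayed form, and $0$ otherwise.

\begin{definition}[Lower bound statements]
$\Full(t,\Delta,m)$ says that no circuit of size $m^t$ and depth $\Delta$ has a full table with output $\perm_m(y)$. $\Local(t,\Delta,m)$ says that no such circuit has a table of order $d(t,\Delta)$ whose output is $\perm_m(I+x)$ truncated to that order.
\end{definition}

The sentence in~\cite{GGLST26} uses a function that computes the coefficient vector. Proposition~\ref{prop:tables} shows that, for the parameters used there, \Base\ defines this function and proves that it gives a table.

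A matrix $M$ \emph{factors through $K$} if $M=UV$ for some $U$ with $K$ columns. All our factorisations are constructed by definable functions. By padding with zeros, $K$ can be increased. An $a\times b$ matrix factors through $\min(a,b)$, with an identity matrix as one factor. Given factorisations of $L$ matrices through $K$, concatenation gives a factorisation of their sum through $LK$.

\begin{definition}[Weak rank principle]
\WRank\ is the sentence saying that for every $n\ge2$ the matrix $I_{n^2}$ over $\F$ does not factor through $n$.
\end{definition}

\section{Matrix Products and Rank in the Base Theory}\label{sec:rank}

\subsection{Iterated matrix products}

The \emph{prefix products} of square matrices $A_1,\dots,A_l$ are the matrices $P_0=I$ and $P_j=P_{j-1}A_j$.

\begin{lemma}\label{lem:products}
For every standard $k\ge1$, \Base\ proves the following. If $n,b\ge2$ and $n^b$ exists, then every list of at most $b^k$ matrices of order at most $n$ has prefix products. They are given by a definable function.
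\end{lemma}

\begin{proof}
We use induction on $k$ outside the theory. For $k=1$ and $j\ge1$ put
\[
(P_j)_{i_0i_j}=\sum_{i_1,\dots,i_{j-1}}(A_1)_{i_0i_1}\cdots(A_j)_{i_{j-1}i_j}.
\]
This is a sum of short products over short lists. Separating the last summation index gives the recursion.

For $k+1$, pad the list with identity matrices and cut it into $b$ blocks of length $b^k$. The case $k$, applied to all blocks at once, gives the product $Q_{i,j}$ of the first $j$ matrices of block $i$. The case $k=1$ gives the prefix products $P'_i$ of $Q_{1,b^k},\dots,Q_{b,b^k}$. Put $P_{(i-1)b^k+j}=P'_{i-1}Q_{i,j}$ for $j\in[b^k]$. The recursion follows from associativity.
\end{proof}

\begin{proposition}\label{prop:tables}
Let $t,\Delta\ge1$ and the rational $\delta>0$ be standard. \Base\ proves that if $m\ge2$ and $m^{2+\delta}\le\log N$ for some $N$, then every circuit in $y$ of size $m^t$ and depth $\Delta$ has a full table. The values of the gates are unique and definable.
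\end{proposition}

\begin{proof}
Put $s=m^t$, $D=s^\Delta$, $n=(D+1)^{m^2}$ and $b=\lceil m^{\delta/2}\rceil$. Then $b\log n=O(\log N)$, so $n^b$ exists, and $s\le b^k$ for a standard $k$.

We treat the levels in turn, maintaining that values of level $i$ have degree at most $s^i$. Sum gates are immediate. Multiplication by a given polynomial, followed by deletion of the monomials with an exponent above $D$, is a definable $n\times n$ matrix. So Lemma~\ref{lem:products} gives the lists $g_0,\dots,g_s$ for all product gates of level $i$. By induction on $j$ we have $\deg g_j\le js^{i-1}\le D$, so nothing is ever deleted. Uniqueness follows by the same inductions.
\end{proof}

\subsection{The rank principle in small dimension}

\begin{lemma}\label{lem:rank}
\Base\ proves the following. Suppose that every list of at most $R$ matrices of order at most $(R+1)^3$ has prefix products. Then $I_R$ does not factor through any $K<R$.
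\end{lemma}

\begin{proof}
Suppose it does. Padding the factors with zeros gives $R\times R$ matrices $A,B$ with $AB=I$ and $Ae_R=0$. We first find a monic polynomial that annihilates $A$.

\emph{A deformation of $A$.}
Let $\calR=\F[z]/(z^{R+1})$. Its elements are represented by triangular Toeplitz matrices of order $R+1$, so prefix products exist for matrices of order at most $(R+1)^2$ over $\calR$. Let $E$ be the shift matrix, with $Ee_i=e_{i+1}$ for $i<R$ and $Ee_R=0$. Let $M_k$ be the bottom right $k\times k$ submatrix of $E+z(A-E)$, and write
\[
M_k=\begin{pmatrix}a_k&\rho_k\\ \gamma_k&M_{k-1}\end{pmatrix}.
\]
One use of the hypothesis, for the block diagonal matrix with blocks $M_1,\dots,M_R$, gives all powers $M_k^j$ with $j,k\le R$.

Define monic polynomials $\chi_k(X)=\sum_{i\le k}\chi_{k,i}X^i$ over $\calR$ by Berkowitz's recursion: $\chi_0=1$ and
\[
\chi_k(X)=(X-a_k)\chi_{k-1}(X)-\rho_kw_k(X),
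\qquad
w_k(X)=\sum_{i+j\le k-2}\chi_{k-1,i+j+1}\,X^iM_{k-1}^j\gamma_k .
\]
The coefficient vector of $\chi_k$ is obtained from that of $\chi_{k-1}$ by a matrix whose entries are $0$, $1$, $-a_k$ and the elements $-\rho_kM_{k-1}^j\gamma_k$. So a second use of the hypothesis gives all the $\chi_k$.

\emph{We claim that $\chi_k(M_k)=0$.}
With the two arrays as parameters this is a definable property of $k$, so we may use induction. The case $k=1$ is clear. For $k>1$, telescoping and the induction hypothesis give
\[
(XI-M_{k-1})w_k(X)=\chi_{k-1}(X)\gamma_k-\chi_{k-1}(M_{k-1})\gamma_k=\chi_{k-1}(X)\gamma_k .
\]
Hence
\[
(XI-M_k)\begin{pmatrix}\chi_{k-1}(X)\\ w_k(X)\end{pmatrix}=\chi_k(X)e_1 .
\]
Write the column on the left as $\sum_iX^iq_i$, with $q_{-1}=q_k=0$. Then $q_{i-1}-M_kq_i=\chi_{k,i}e_1$ for $0\le i\le k$. Multiplying by $M_k^i$ and summing over $i$ shows that $Z=\chi_k(M_k)$ satisfies $Ze_1=0$.

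Since $Z$ commutes with $M_k$, we get $ZG=0$, where $G$ has the columns $e_1,M_ke_1,\dots,M_k^{k-1}e_1$. At $z=0$ the matrix $M_k$ is a shift, so $G\equiv I\pmod z$. If $Z\neq0$, its lowest nonzero coefficient in $z$ is therefore also a coefficient of $ZG$. So $Z=0$, and the claim follows.

\emph{Setting $z=1$.}
By induction, the entries of $M_k^j$ have degree at most $j$ in $z$, and $\chi_{k,i}$ has degree at most $k-i$. So the equations $M_R^{j+1}=M_R^jM_R$ for $j<R$ and $\chi_R(M_R)=0$ hold in $\F[z]$. Setting $z=1$ gives the powers of $A$ and an equation $\sum_{i\le R}c_iA^i=0$ with $c_R=1$.

Let $j$ be least with $c_j\ne0$, and put $Y_l=\sum_{i\ge j}c_iA^{i-l}$ for $0\le l\le j$. Then $Y_0=0$ and $Y_{l+1}=Y_{l+1}AB=Y_lB$. By induction $Y_j=0$. But $Ae_R=0$ gives $Y_je_R=c_je_R\neq0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:polylog}
For every standard $k\ge1$, \Base\ proves that if $\ell\ge2$, $2^\ell$ exists and $K<R\le\ell^k$, then $I_R$ does not factor through $K$.
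\end{corollary}

\begin{proof}
Put $n=(R+1)^3$ and $b=\lceil\sqrt\ell\,\rceil$. Then $b\log n=O(\ell)$, so $n^b$ exists. Also $R\le b^{2k}$. Apply Lemmas~\ref{lem:products} and~\ref{lem:rank}.
\end{proof}

\subsection{Amplifying a factorisation}

The next lemma is a linear version of the usual amplification for the weak pigeonhole principle~\cite{PWW88}; compare the iteration in~\cite{GGRT26}.

\begin{lemma}\label{lem:amplify}
\Base\ proves the following. Let $g,K,e\ge2$ and suppose that $(gK)^e$ exists. If $I_R$ factors through $K$ for some $R\ge gK$, then $I_{g^e}$ factors through $K$.
\end{lemma}

\begin{proof}
Let $UV=I_R$. Cut the first $gK$ rows of $U$ into $K\times K$ blocks $U_1,\dots,U_g$, and the first $gK$ columns of $V$ into blocks $V_1,\dots,V_g$. Then $U_aV_b$ is $I_K$ if $a=b$, and $0$ otherwise.

For words $a,b\in[g]^e$ and $i\le e$, Lemma~\ref{lem:products} and transposition define $U_{a_1}\cdots U_{a_i}$ and $V_{b_i}\cdots V_{b_1}$. By induction on $i$, their product is $I_K$ if $a$ and $b$ agree in the first $i$ letters, and $0$ otherwise. Let row $a$ of $U'$ be the first row of $U_{a_1}\cdots U_{a_e}$, and let column $b$ of $V'$ be the first column of $V_{b_e}\cdots V_{b_1}$. Then $U'V'=I_{g^e}$.
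\end{proof}

\section{Small Circuits from a Failure of the Weak Rank Principle}\label{sec:reversal}

We show that if \WRank\ fails, then for some $m$ every polynomial of a given constant degree in $m^2$ variables has a small circuit of depth four. So the need for \WRank\ does not depend on the choice of the hard polynomial.

\begin{proposition}\label{prop:reversal}
For every standard $d\ge2$, \Base\ proves the following. Suppose that $n\ge2$ and $I_{n^2}$ factors through $n$. Put $m=n^{d+3}$. Then for every polynomial $f$ of degree at most $d$ in $x=(x_{ab})_{a,b\in[m]}$, there is a circuit in $y$ of size $m^3$ and depth $4$ that has a table of order $d$ with output $f$.
\end{proposition}

\begin{proof}
Words of length at most $d$ in the variables $x$ are coded by numbers below $(m^2+1)^d\le n^{3d(d+3)}$. By Lemma~\ref{lem:amplify} with $g=K=n$ and a standard $e$, we have $UV=I$, where the rows of $U$ and the columns of $V$ are indexed by these words and $U$ has $n$ columns.

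Let $A$ be the matrix indexed by words whose $(w,wx_{ab})$ entry is $x_{ab}$ for every word $w$ of length less than $d$, and whose other entries are zero. Let $c_w$ be the coefficient in $f$ of the monomial $w$ if the word $w$ is sorted, and $0$ otherwise. Let $e_\emptyset$ be the unit row vector of the empty word. Then $f=\sum_{k\le d}e_\emptyset A^kc$.

Put $\alpha=e_\emptyset U$, $B=VAU$ and $\beta=Vc$. Inserting $UV$ between consecutive factors gives
\begin{equation}\label{eq:compressed}
f=\sum_{k=0}^d\alpha B^k\beta
 =\sum_{k=0}^d\ \sum_{i_0,\dots,i_k\in[n]}(\alpha_{i_0}\beta_{i_k})\,B_{i_0i_1}\cdots B_{i_{k-1}i_k}.
\end{equation}
Since $d$ is standard, this uses associativity a standard number of times.

Each of the $n^2$ entries of $B$ is a linear form in $x$, and so an affine form in $y=I+x$. It is computed from the variables in depth two with $2m^2+2$ further gates. The right side of~\eqref{eq:compressed} has at most $2n^{d+1}$ terms, each needing one constant and one product gate. So the circuit has depth four and at most
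\[
m^2+n^2(2m^2+2)+4n^{d+1}+1\le m^3
\]
gates. Every product gate has at most $d+1$ factors, which we put in its first slots. The table is therefore definable, and its output is $f$ by~\eqref{eq:compressed}.
\end{proof}

\section{Short Constant-Depth Proofs of the Lower Bound}\label{sec:main}

Most of this section proves the following proposition. In it $t$, $\Delta$ and $m$ are variables of the theory.

\begin{proposition}\label{prop:core}
\Base\ proves the following. Let $(t,\Delta,m)$ be admissible, and suppose that $\Full(t,\Delta,m)$ or $\Local(t,\Delta,m)$ fails. Then there are numbers $h$ and $R$, depending only on $t,\Delta,m$, such that
\[
h^2\le d(t,\Delta),\qquad m^2\le R\le m^h,
\]
and $I_R$ factors through $\lfloor R/m\rfloor$. The factorisation is a definable function of the circuit and its table.
\end{proposition}

We argue in \Base\ and fix the circuit and its table. Put $s=m^t$ and $d=d(t,\Delta)$. The number $m^d$ exists. For a table of order $d$ it is given, and for a full table it is at most $2^{m^2}$.

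\subsection{Parameters}

Put $\tau=125t\Delta$ and $\theta_j=(8\tau)^{2^j}/(4\tau)$ for $0\le j\le2\Delta$. Thus
\[
\theta_0=2,\qquad \theta_{j+1}=4\tau\theta_j^2 .
\]
Let $v=\theta_{2\Delta}$, let $u$ be the largest integer with $u^2\le2v^2$, and put $h=u+v$. Then $v\le u\le\frac32v$ and $h\le3v\le(8\tau)^{4^\Delta}$. Hence
\begin{equation}\label{eq:h}
t\Delta\le h,\qquad 6v\le h^2\le d\le\log m,\qquad h^h\le m .
\end{equation}
Let $r$ be the largest integer with $r^{6v}\le m$. Then $r\ge2$ and
\begin{equation}\label{eq:r}
r^{6v}\le m<r^{12v}.
\end{equation}
Put $R=r^{2uv}$. Since $u\ge12$, we have $m^2\le R\le m^h$.

By~\eqref{eq:h}, all numbers $m^{O(h^2)}$ exist, where the implied constant is standard. Every list over which we quantify below has a code of this size.

\subsection{The word polynomial and the Permanent}

Cut $[uv]$ into $v$ intervals of length $u$, called \emph{row intervals}. Cut it also into $u$ intervals of length $v$, called \emph{column intervals}. List all of them as $J_1,\dots,J_h$, with nondecreasing left endpoints. Let $\Sigma=[r^2]$. For each $i\in[h]$ introduce a \emph{block} of variables $\xi_{i,a}$, one for each string $a\in\Sigma^{J_i}$.

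Let $\calA$ be the quotient of $\F[\xi]$ by all products of two variables of the same block, including squares. Its elements are coefficient vectors of length at most $(m+1)^h$. The \emph{support} of a monomial is the set of blocks that it meets. For $f\in\calA$ and $S\subseteq[h]$, let $f_S$ be the part of $f$ with support $S$. Then $f_\emptyset$ is a scalar, and
\[
(fg)_S=\sum_{T\subseteq S}f_Tg_{S\setminus T}.
\]
A product of $k\le h+1$ elements is definable in the same way, by a sum over the maps $S\to[k]$. Our word polynomial is
\[
H=\sum_{\zeta\in\Sigma^{uv}}\ \prod_{i=1}^h\xi_{i,\zeta|_{J_i}} .
\]
We obtain it from the Permanent by the usual projection through cycle covers.

\begin{lemma}\label{lem:projection}
The circuit has a definable table in $\calA$ in which the values of level $0$ have degree at most $1$ and the output $g$ satisfies $g_{[h]}=H$.
\end{lemma}

\begin{proof}
Let $W_i\supseteq J_i$ be the interval of length $u$ with the same left endpoint as $J_i$, cut off at $uv$. Form a directed graph whose $i$th layer consists of the pairs $(i,a)$ with $a\in\Sigma^{W_i}$. For $i<h$, join $(i,a)$ to $(i+1,a')$ if $a$ and $a'$ agree on $W_i\cap W_{i+1}$. Join every vertex of layer $h$ to every vertex of layer $1$. Label each edge leaving $(i,a)$ by $\xi_{i,a|_{J_i}}$. Since $hr^{2u}\le3v\,r^{4v}\le r^{6v}\le m$, we can number the vertices within $[m]$ and leave the other elements of $[m]$ isolated.

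Both endpoints of $W_i$ are nondecreasing in $i$. So the indices $i$ for which $W_i$ contains a given position form a nonempty interval. It follows that the cycles of length $h$ correspond bijectively to the strings $\zeta\in\Sigma^{uv}$. The product of the labels on such a cycle is the term of $H$ indexed by $\zeta$.

For $a\ne b$, send $y_{ab}$ (or $x_{ab}$, for a table of order $d$) to the label of the edge from $a$ to $b$, and to $0$ if there is no such edge. Send $y_{aa}$ to $1$ (or $x_{aa}$ to $0$). Every monomial goes to a monomial of $\calA$ or to $0$, and this map is definable and multiplicative. Monomials in $x$ of degree greater than $d$ go to $0$, since $d\ge h$. The linear extension of the map is a homomorphism, by exchange of summations. So it takes the given table to a table in $\calA$.

Consider a monomial of~\eqref{eq:perm}, given by a permutation $\sigma$. Its image is nonzero with support $[h]$ exactly when $\sigma$ moves one vertex in each layer, moves it along an edge, and moves nothing else. For a monomial in $x$ we also need $\sigma$ to have no fixed points in its domain. A permutation sends moved vertices to moved vertices, so they form a cycle of length $h$. Each such cycle arises from exactly one monomial. Hence $g_{[h]}=H$.
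\end{proof}

From now on we use this table in $\calA$.

\subsection{Product gates and cumulants}

All parts of a partition are nonempty. A set $S\subseteq[h]$ has at most $h^h\le m$ ordered partitions, and we code them by numbers below $m$.

For $\lambda,f\in\calA$ with $\lambda_\emptyset=0$ and $f_\emptyset=1$, put $\Exp(\lambda)_\emptyset=1$ and $\Log(f)_\emptyset=0$. For $S\ne\emptyset$ put
\begin{align}
\Exp(\lambda)_S&=\sum_{\pi}\ \prod_{T\in\pi}\lambda_T,\label{eq:exp}\\
\Log(f)_S&=\sum_{(T_1,\dots,T_k)}(-1)^{k-1}f_{T_1}\cdots f_{T_k}.\label{eq:log}
\end{align}
The first sum is over the unordered partitions of $S$. The second is over the ordered partitions of $S$ with $\min S\in T_1$. Both maps are definable, and neither involves a division.

\begin{lemma}\label{lem:exp}
$\Exp(\lambda+\mu)=\Exp(\lambda)\Exp(\mu)$ and $\Exp(\Log f)=f$.
\end{lemma}

\begin{proof}
Multiplying out $\prod_{T\in\pi}(\lambda_T+\mu_T)$ writes $\Exp(\lambda+\mu)_S$ as a sum over partitions of $S$ with each part labelled $\lambda$ or $\mu$. Group the terms by the union $S'$ of the parts labelled $\lambda$. This gives $\sum_{S'\subseteq S}\Exp(\lambda)_{S'}\Exp(\mu)_{S\setminus S'}$, which proves the first identity.

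For the second, let $\lambda=\Log f$ and $S\ne\emptyset$. Separating the last part $T_k$ in~\eqref{eq:log} gives
\[
\lambda_S=f_S-\sum_{\min S\in T\subsetneq S}\lambda_Tf_{S\setminus T},
\qquad\text{that is,}\qquad
f_S=\sum_{\min S\in T\subseteq S}\lambda_Tf_{S\setminus T}.
\]
Separating the part that contains $\min S$ in~\eqref{eq:exp} shows that $\Exp(\lambda)$ satisfies the same recursion as $f$. So $\Exp(\lambda)_S=f_S$, by strong induction on the binary code of $S$.
\end{proof}

\begin{lemma}\label{lem:gate}
Consider a product gate with value $g$ and slot values $f_1,\dots,f_s$. Put $c_j=(f_j)_\emptyset$, $Z=\{j:c_j=0\}$, and
\[
\Lambda=\sum_{j\notin Z}\Log(f_j/c_j).
\]
If $Z$ has more than $h$ elements, then $g=0$. Otherwise $g=c\,\Exp(\Lambda)\prod_{j\in Z}f_j$ for a definable scalar $c$.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be the part of the sum with indices at most $j$. The condition that $Z\cap[j]$ has at most $h$ elements is definable, by quantifying over a short list that enumerates the set. If it holds, put $G_j=\Exp(\Lambda_j)\prod_{i\in Z\cap[j]}f_i$. Otherwise put $G_j=0$.

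If $j\notin Z$, then $G_{j-1}f_j=c_jG_j$ by Lemma~\ref{lem:exp}. If $j\in Z$, then $G_{j-1}f_j=G_j$. Here we use that a product of $h+1$ elements with zero constant term vanishes in $\calA$.

Let $g_0,\dots,g_s$ be the partial products in the table. The property ``$g_j$ is a scalar multiple of $G_j$'' is definable, because the scalar can be read off at the first nonzero coefficient of $G_j$, and taken to be $0$ if there is none. It holds for $j=0$, and the equations above show that it passes from $j-1$ to $j$. So it holds for $j=s$.
\end{proof}

We call $\Lambda$ the \emph{cumulant sum} of the gate.

\subsection{Imbalance}

Suppose that $S\subseteq[h]$ indexes $\alpha$ row intervals and $\beta$ column intervals. The \emph{imbalance} of $S$ is $\imb(S)=|u\alpha-v\beta|$.

\begin{lemma}\label{lem:imbalance}
If $1\le|S|\le\theta$ and $6\theta^2\le v$, then $\imb(S)\ge v/(4\theta)$.
\end{lemma}

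\begin{proof}
We have $2\alpha^2\ne\beta^2$ by the usual descent, which needs only the least number principle. The choice of $u$ gives $0\le2v^2-u^2\le2u\le3v$. From the identity
\[
v^2(2\alpha^2-\beta^2)=(2v^2-u^2)\alpha^2+(u\alpha-v\beta)(u\alpha+v\beta)
\]
we get $v^2\le3v\theta^2+2v\theta\imb(S)\le v^2/2+2v\theta\imb(S)$.
\end{proof}

Arrange the coefficients of $f_S$ in a matrix. Its rows are indexed by the choices of one variable for each row interval in $S$, and its columns by the choices for the column intervals. This matrix has $r^{2u\alpha}$ rows and $r^{2v\beta}$ columns. For $S=[h]$, concatenation identifies both index sets with $\Sigma^{uv}$. Under this identification the matrix of $H$ is $I_R$.

\begin{lemma}\label{lem:kronecker}
Let $S_1,\dots,S_k$ partition $[h]$, and suppose that $\sum_i\imb(S_i)\ge\tau v$. Then for every scalar $c$ and all $f_1,\dots,f_k\in\calA$, the matrix of $c\prod_i(f_i)_{S_i}$ factors through $\lfloor R/m^{10t\Delta}\rfloor$.
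\end{lemma}

\begin{proof}
Let $S_i$ index $\alpha_i$ row intervals and $\beta_i$ column intervals. The matrix of $(f_i)_{S_i}$ factors as $U_iV_i$ through its smaller dimension, which is $r^{u\alpha_i+v\beta_i-\imb(S_i)}$.

Up to a definable reindexing, the matrix of the product is $(c\bigotimes_iU_i)(\bigotimes_iV_i)$. The entries of these Kronecker products are short products, and the equation follows by multiplying out $k\le h$ sums. Since $\sum_i(u\alpha_i+v\beta_i)=2uv$, the inner dimension is at most $R/r^{\tau v}$. Finally, $r^{\tau v}\ge(r^{12v})^{10t\Delta}>m^{10t\Delta}$ by~\eqref{eq:r}.
\end{proof}

\subsection{Factorisations from small-depth circuits}

We now write $H$ as a short sum of products of the kind in Lemma~\ref{lem:kronecker}.

\begin{proof}[Proof of Proposition~\ref{prop:core}]
A \emph{piece} is an element $f_S$ with $S\neq\emptyset$, where $f$ is the value of a gate or the cumulant sum of a product gate. We name a piece by the gate, the set $S$, and a bit telling which of the two it is. We call $S$ its support, even if $f_S=0$. For a gate of level $i$, the pieces of its value have \emph{height} $2i$, and the pieces of its cumulant sum have height $2i-1$.

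\emph{Expanding one piece.}
Put $L=sm=m^{t+1}$. Every piece of positive height has an \emph{expansion} as a sum of terms indexed by a definable subset of $[L]$. Each term is a scalar times a product of pieces of smaller height, whose supports partition the support $S$ of the given piece. There are three cases.
\begin{itemize}
\item For a sum gate, use $g_S=\sum_j(f_j)_S$, summing over the nonempty slots.
\item For a cumulant sum, use~\eqref{eq:log} for each nonempty slot $j\notin Z$. A term is indexed by $j$ and an ordered partition of $S$. Empty slots contribute $\Log1=0$.
\item For a product gate, use Lemma~\ref{lem:gate} and~\eqref{eq:exp}. If $Z$ has more than $h$ elements, there are no terms. Otherwise a term consists of one piece of $f_j$ for each $j\in Z$, followed by pieces of $\Lambda$ in the order of the least elements of their supports. So it is determined by an ordered partition of $S$.
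\end{itemize}

Call a piece of height $j$ \emph{large} if its support has at least $\theta_j$ elements. A large piece of height $0$ is zero, because $\theta_0=2$ and values of level $0$ have degree at most $1$. We give it the empty expansion.

Now take a term in the expansion of a large piece of height $j\ge1$. If some factor has support of size at least $\theta_{j-1}$, then that factor is large, and we \emph{mark} the first such factor. Otherwise nothing is marked, and the term has at least $\theta_j/\theta_{j-1}=4\tau\theta_{j-1}$ factors. Since $6\theta_{j-1}^2\le\theta_j\le v$, Lemma~\ref{lem:imbalance} shows that the imbalances of their supports add up to at least
\begin{equation}\label{eq:total}
4\tau\theta_{j-1}\cdot\frac{v}{4\theta_{j-1}}=\tau v .
\end{equation}

\emph{Iterating the expansion.}
A \emph{state} is either the symbol $0$, or a scalar together with a list of pieces whose supports partition $[h]$, at most one of which is marked. Its value is $0$ or the corresponding product. The initial state has scalar $1$ and the single marked piece $H$, the part of the output with support $[h]$. This piece is large, since $h\ge\theta_{2\Delta}$.

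A state has one successor for each $a\in[L]$. If it has a marked piece, we replace that piece by term $a$ of its expansion, multiplying the scalars and marking as above. If there is no such term, the successor is $0$. If the state has no marked piece, the successor is the same state for $a=1$, and $0$ for $a>1$. In every case the value of a state is the sum of the values of its successors.

A word $w\in[L]^i$ with $i\le2\Delta+1$ leads from the initial state to a state whose value we call $H_w$. We check that $H_w$ is definable. Apart from the scalars, the history consists of at most $2\Delta+2$ lists of at most $h$ names, each below $m^{O(t)}$. By~\eqref{eq:h} it has a code below $m^{O(t\Delta h)}\le m^{O(h^2)}$. The final scalar is a product of at most $2\Delta+1$ scalars determined by this history. So we may use induction on $i$, and obtain
\[
H=\sum_{w\in[L]^i}H_w\qquad\text{for all }i\le2\Delta+1 .
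\]

\emph{The factorisation.}
The height of the marked piece is at most $2\Delta$ at the start and drops at every step. So after $2\Delta+1$ steps no state has a marked piece. Every state other than $0$ then contains all factors of a term satisfying~\eqref{eq:total}. By Lemma~\ref{lem:kronecker}, the matrix of each $H_w$ factors through $\lfloor R/m^{10t\Delta}\rfloor$, definably in $w$.

The number of words is $L^{2\Delta+1}=m^{(t+1)(2\Delta+1)}\le m^{6t\Delta}$. Concatenating the factorisations shows that $I_R$, the matrix of $H$, factors through $\lfloor R/m\rfloor$.
\end{proof}

\subsection{Lower bounds for the Permanent}

\begin{theorem}[Provability of the lower bound in the base theory]\label{thm:main}
Let $t,\Delta\ge1$ be standard. Then
\[
\Base\vdash\forall m\ge2^{d(t,\Delta)}\ \ \Full(t,\Delta,m).
\]
The propositional translations have polynomial-size proofs of constant depth in \ACp-Frege if $\F$ is finite of characteristic $p$, and in \TC-Frege if $\F=\Q$. Moreover, \Base\ proves the lower bound sentence for the Permanent in~\cite{GGLST26}, with the coefficient vector defined by Proposition~\ref{prop:tables}.
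\end{theorem}

\begin{proof}
Argue in \Base\ and suppose that $\Full(t,\Delta,m)$ fails. A full table is given, so $2^m$ exists. By Proposition~\ref{prop:core}, some $I_R$ with $R\le m^{d(t,\Delta)}$ factors through a number smaller than $R$. This contradicts Corollary~\ref{cor:polylog} with $\ell=m$ and $k=d(t,\Delta)$. The propositional claim follows by translation.

The sentence in~\cite{GGLST26} has a main parameter $N$. It concerns circuits of fixed polynomial size and constant depth for $\perm_m$, where $m=m(N)$ tends to infinity and $m^2=O\bigl((\log N)^{20c}(\log\log N)^2\bigr)$ for a constant $c<1/20$. Choose standard $t$ and $\Delta$ that cover these circuits. For a standard $\delta>0$ and all $N$ above a standard bound, we have $m^{2+\delta}\le\log N$ and $m\ge2^{d(t,\Delta)}$. Proposition~\ref{prop:tables} gives every such circuit a full table, and we have just shown that its output is not $\perm_m$. In particular, if the output is set-multilinear in the rows, it differs from $\perm_m$ in degree $m$. This is the assertion of that sentence.
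\end{proof}

\begin{theorem}[Frege proofs for all admissible parameters]\label{thm:frege}
Let $\F$ be finite. The propositional translations of $\Full(t,\Delta,m)$, taken over all admissible triples, have Frege proofs whose size is bounded by one polynomial in their length.
\end{theorem}

\begin{proof}
We first show that Frege refutes a factorisation of $I_R$ through $K<R$ in size $R^{O(\log R)}$. Over the two-element field this is known from~\cite{HT15}. The proof of Lemma~\ref{lem:rank} uses two arrays of prefix products. Treat them as free variables, with their recursions as hypotheses. The resulting statement has Frege proofs of size $R^{O(1)}$.

Now substitute for each $P_j$ the product of $A_1,\dots,A_j,I,\dots,I$ along a fixed balanced binary tree. The bits of this product have formulas of size $R^{O(\log R)}$. The same holds for the second array, whose factors are computed from the first. Each equation $P_j=P_{j-1}A_j$ follows by applying associativity along the path from leaf $j$ to the root, using that the subtrees to the right of this path evaluate to $I$. This gives the claimed bound.

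Proposition~\ref{prop:core} is a single theorem of \Base. So its translations give polynomial-size Frege derivations of such a factorisation from the negation of $\Full(t,\Delta,m)$, with the entries given by polynomial-size formulas. Here $R\le m^{\log m}$, so $R^{O(\log R)}=2^{O(\log^4m)}$. The formula being proved has length at least $2^{m^2}$. Substituting the entries into the refutation above therefore gives a proof of polynomial size.
\end{proof}

\begin{theorem}[Equivalence with the weak rank principle]\label{thm:equiv}
\Base\ proves that the following are equivalent:
\begin{enumerate}[label=(\roman*),nosep]
\item \WRank;
\item $\Local(t,\Delta,m)$ holds for all admissible triples $(t,\Delta,m)$;
\item $\Local(3,4,m)$ holds for all $m\ge2^{d(3,4)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (ii) fails. By Proposition~\ref{prop:core}, $I_R$ factors through $K=\lfloor R/m\rfloor$, where $2\le K$ and $mK\le R\le m^h$. The number $(mK)^{2h}\le m^{2d(t,\Delta)}$ exists. By Lemma~\ref{lem:amplify} with $g=m$ and $e=2h$, the identity matrix of order $m^{2h}\ge K^2$ factors through $K$. Keeping the first $K^2$ rows and columns refutes (i). So (i) implies (ii).

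Statement (iii) is a special case of (ii).

Suppose that (i) fails at $n$. Put $d=d(3,4)$ and $m=n^{d+3}\ge2^d$. Proposition~\ref{prop:reversal}, applied to the truncation of $\perm_m(I+x)$ to degree $d$, refutes $\Local(3,4,m)$. So (iii) implies (i).
\end{proof}

\begin{corollary}\label{cor:local}
Let $\F$ be finite of characteristic $p$, and fix $t\ge3$ and $\Delta\ge4$. The propositional translations of $\Local(t,\Delta,m)$, for $m\ge2^{d(t,\Delta)}$, have length $m^{O(1)}$ and the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item For every $\varepsilon>0$ they have constant-depth \ACp-Frege proofs of size $2^{O(m^\varepsilon)}$.
\item In each of \ACp-Frege, \TC-Frege and Frege, they have polynomial-size proofs if and only if the translations of \WRank\ do.
\end{enumerate}
\end{corollary}

\begin{proof}
A table of order $d$ has $O(m^{2t})$ entries of length $m^{O(d)}$, which gives the bound on the length.

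For (a), take a standard $k\ge1/\varepsilon$. By Proposition~\ref{prop:core} and Corollary~\ref{cor:polylog}, \Base\ proves that $\Local(t,\Delta,m)$ holds whenever $2^{d(t,\Delta)}\le m\le\ell^k$ and $2^\ell$ exists. Translate this with $\ell=\lceil m^{1/k}\rceil$.

For (b), the proof of Theorem~\ref{thm:equiv} maps a counterexample to $\Local(t,\Delta,m)$ to a counterexample to \WRank\ at a number $K=m^{O(1)}$ that depends only on $m$. Proposition~\ref{prop:reversal} with $d=d(t,\Delta)$ maps a counterexample to \WRank\ at $n$ to a counterexample to $\Local(t,\Delta,n^{d+3})$. Both maps are definable and provably correct in \Vp. So each tautology has a polynomial-size \ACp-Frege derivation from an instance of the other, obtained by substituting constant-depth formulas of polynomial size. All three systems simulate \ACp-Frege and are closed under such substitutions.
\end{proof}

\end{document}
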